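\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\dif}{\mathrm d}
\newcommand{\Sig}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\proj}{\mathrm w}

\title{\textsc{A Short Proof of the Wiener Chaos Expansion\\ of the Signature of a Gaussian Process}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Cass and Ferrucci for the Wiener chaos projections of the signature, and hence for the expected signature, of a class of Gaussian processes that includes fractional Brownian motion with Hurst parameter $H\in(1/4,1)$. Consecutive Wick pairings, which are the source of the difficulty, are treated as iterated Young integrals against the variance of the increments. All other pairings are controlled by Dirichlet's integral. The proof does not require the components of the process to be identically distributed, which confirms a conjecture of those authors.
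\end{abstract}

\section*{Introduction}

The signature of a path $X\colon[0,T]\to\bbR^d$ over an interval $[s,t]$ is the family of iterated integrals
\[
\Sig(X)_{st}^{\gamma_1\ldots\gamma_n}=\int_{s<u_1<\dots<u_n<t}\dif X^{\gamma_1}_{u_1}\cdots\dif X^{\gamma_n}_{u_n},\qquad \gamma_1,\dots,\gamma_n\in\{1,\dots,d\}.
\]
When $X$ is random, their expectations often characterise its law \cite{CL16}. These expectations were computed for Brownian motion in \cite{Faw03,LV04}, for fractional Brownian motion (fBm) with $H>1/2$ in \cite{BC07}, and for Volterra processes with regular kernels in \cite{BPQ13}. The method of Baudoin and Coutin \cite{BC07} is to replace $X$ by piecewise linear interpolations $X^\ell$, apply Wick's formula, and use dominated convergence. If $R$ is the covariance, each Wick pair $\{i,j\}$ contributes a factor $\partial_{12}R(u_i,u_j)$, of order $|u_j-u_i|^{2H-2}$. For $H<1/2$ this factor is not integrable when the pair is consecutive, that is, when $j=i+1$.

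Cass and Ferrucci \cite{CF24} found the formula that holds for all $H>1/4$, for a wide class of covariances and in every Wiener chaos. In it a consecutive pair contributes a first derivative of $V(a,v)=\frac12\bbE[(X_v-X_a)^2]$. Their proof recovers a run of consecutive pairs from shorter runs through the shuffle identity, after adjoining independent copies of a component. This induction is carried out once for a bound and again for the limit, where it involves expanding a product of integrals into several families of diagrams. It is also the reason why the components must have the same law. Finiteness of the limiting integrals is a further induction with several cases. The positive chaoses are reached through Stroock's formula and a convergence theorem in rough path metric \cite{FR14}.

Our proof rests on the following observation. Let $V_\ell$ be the analogue of $V$ for $X^\ell$, and let $L_k^\ell(a,b)$ be the contribution of a run of $k$ consecutive pairs between the times $a$ and $b$. Integrating out the first variable gives
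\begin{equation}\label{eq:idea}
L^\ell_k(a,b)=\int_a^b L^\ell_{k-1}(v,b)\,\dif_vV_\ell(a,v).
\end{equation}
The derivative of $V_\ell(a,\cdot)$ oscillates and has no pointwise limit, even for Brownian motion, and for this reason \cite[\S3]{CF24} sets aside the idea of integrating out one variable per pair. There is, however, no need to differentiate. For $H<1/2$, to which the problem reduces, both $V_\ell(a,\cdot)$ and $L^\ell_{k-1}(\cdot,b)$ are $2H$-H\"older uniformly in $\ell$. Since $2H+2H>1$, Young's inequality applied to \eqref{eq:idea} gives the bound and the limit together.

Two further steps complete the argument. The singularities of the other pairs are shared out among the gaps between successive variables in such a way that every gap remains integrable. Finally, the squared norm of a chaos kernel is itself a sum of integrals of the type already estimated, so weak compactness identifies the kernels. Apart from the existence of the signature, which is a hypothesis here as in \cite{CF24}, we use only Wick's formula, Young's inequality, Dirichlet's integral and Mazur's lemma.

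The statement of the theorem and Definitions \ref{def:rep} and \ref{def:P} are due to \cite{CF24}, and so is the idea of integrating maximal runs before the other variables. The approximation scheme and the estimates of Lemma \ref{lem:approx} go back to \cite{BC07,CF24}; we reprove what we need. Applying Young integration to covariances is familiar from the construction of Gaussian rough paths \cite[Ch.\ 15]{FV10}, although there the integrals are two-dimensional. Another route to the formula, by conversion between Skorokhod and rough integrals, is described in the introduction of \cite{CF24} as having been outlined in Ferrucci's thesis. Among more recent work, Huber \cite{Hub26} obtains convergence rates for the expected signatures of the interpolations, and Hager and Pelizzari \cite{HP26} compute expected signatures of processes with a deterministic augmentation. We know of no other complete proof of the theorem.

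Section \ref{sec:back} contains the hypotheses and the classical results that we use. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\section{Background on Gaussian processes and Wiener chaos}\label{sec:back}

Let $X=(X^1,\dots,X^d)$ be a continuous centred Gaussian process on $[0,T]$ with $X_0=0$ and independent components, whose laws may differ. Write $X_{uv}=X_v-X_u$, $[n]=\{1,\dots,n\}$ and $\Delta^n[s,t]=\{s<u_1<\dots<u_n<t\}$, and set
\[
R^{\alpha\beta}(u,v)=\bbE[X^\alpha_uX^\beta_v],\qquad R^{\alpha\beta}(v)=R^{\alpha\beta}(v,v),\qquad V^{\alpha\beta}(u,v)=\tfrac12\bbE[X^\alpha_{uv}X^\beta_{uv}].
\]
These functions vanish for $\alpha\ne\beta$. We omit the indices from statements that hold for every component. The constant implied by $\lesssim$ may depend on $T$, on the process and on the length of the word under consideration, but never on time variables or on the mesh of a partition.

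As in \cite{CF24}, we assume that $R(\cdot,\cdot)$ is continuous on $[0,T]^2$ and $C^2$ on $\Delta^2[0,T]$, and that $R(\cdot)$ is $C^1$ on $(0,T)$. We also assume that the kernels
\[
c(u,v)=\partial_{12}R(u,v),\qquad \kappa(u,v)=\tfrac12R'(v)-\partial_2R(u,v)=\partial_2V(u,v)
\]
satisfy, for some $H\in(1/4,1)$,
\begin{align}
|c(u,v)|&\lesssim(v-u)^{2H-2} &&\text{for }0<u<v<T,\label{eq:c}\\
|\kappa(u,v)|&\lesssim|v-u|^{2H-1} &&\text{for }u\in[0,T],\ v\in(0,T)\setminus\{u\},\label{eq:kappa}\\
|R'(v)|&\lesssim v^{2H-1} &&\text{for }0<v<T,\label{eq:R}\\
V(u,v)&\lesssim(v-u)^{2H} &&\text{for }0\le u\le v\le T.\label{eq:V}
\end{align}
By \eqref{eq:kappa} and \eqref{eq:R}, the functions $V(u,\cdot)$ and $R(u,\cdot)$ are absolutely continuous on $[0,T]$. All four bounds remain true when $H$ is decreased, so \emph{from now on we take $1/4<H<1/2$}.

Divide $[0,T]$ into $\ell$ half-open cells of length $\varrho=T/\ell$, and let $X^\ell$ be the piecewise linear interpolation of $X$ on this partition. The signature $\Sig(X)_{st}$ is the coordinatewise $L^2$ limit of $\Sig(X^\ell)_{st}$ as $\ell\to\infty$. Its existence is a standing assumption, again as in \cite{CF24}; see \cite{CQ02} and \cite[Ch.\ 15]{FV10} for the construction. The remaining assumptions of \cite{CF24}, such as non-degeneracy and Cameron--Martin regularity, will not be needed.

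Let $\cE$ be the span of the functions $\one^\gamma_{[0,\tau)}$ on $[0,T]\times[d]$, where $\one^\gamma_I$ is the indicator of $I\times\{\gamma\}$. Let $\cH$ be the Hilbert space obtained from $\cE$ with the inner product $\langle\one^\alpha_{[0,u)},\one^\beta_{[0,v)}\rangle=R^{\alpha\beta}(u,v)$. Then $\one^\gamma_{[0,\tau)}\mapsto X^\gamma_\tau$ extends to an isometry $h\mapsto X(h)$ from $\cH$ into $L^2$. We write $\proj^m$ for the orthogonal projection onto the $m$-th Wiener chaos. The multiple Wiener integral $\delta^m$ is the bounded linear map from $\cH^{\otimes m}$ to that chaos given by $\delta^m(h_1\otimes\dots\otimes h_m)=\proj^m(X(h_1)\cdots X(h_m))$.

Let $\cP^n_m$ be the set of collections $P$ of disjoint pairs in $[n]$ that leave exactly $m$ elements unpaired. These elements are called \emph{single}, and they form the set $\overline P$. \emph{Wick's formula} \cite[Ch.\ 3]{Jan97} states that
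\begin{equation}\label{eq:wick}
\proj^m\big(X(h_1)\cdots X(h_n)\big)=\sum_{P\in\cP^n_m}\ \prod_{\{i,j\}\in P}\langle h_i,h_j\rangle\ \delta^m\Big(\bigotimes_{k\in\overline P}h_k\Big).
\end{equation}

Elements of the algebraic tensor power $\cE^{\otimes m}$ are step functions on $([0,T]\times[d])^m$. More general functions are viewed as integrands in the following way.

\begin{defn}[Functions as integrands]\label{def:rep}
A function $f$ on $([0,T]\times[d])^m$ \emph{represents} $\phi\in\cH^{\otimes m}$ if there is a uniformly bounded sequence of functions $f_\ell\in\cE^{\otimes m}$ that converges to $f$ almost everywhere and to $\phi$ in $\cH^{\otimes m}$. We then write $f\in\cH^{\otimes m}$ and $\delta^mf=\delta^m\phi$.
\end{defn}

A function represents at most one element, by the following argument from \cite{CF24,HC78}. Taking differences, we may suppose that $f=0$. For $g=\bigotimes_k\one^{\gamma_k}_{[0,\tau_k)}$, absolute continuity of $R(\tau_k,\cdot)$ gives
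\[
\langle f_\ell,g\rangle=\int_{[0,T]^m}f_\ell\big((v_1,\gamma_1),\dots,(v_m,\gamma_m)\big)\prod_{k=1}^m\partial_2R^{\gamma_k\gamma_k}(\tau_k,v_k)\,\dif v,
\]
which tends to $0$ by dominated convergence. Such $g$ span a dense subspace, so $\phi=0$.

We end with three classical facts. The first is \emph{Dirichlet's integral}: if $a_0,\dots,a_r<1$, then
\begin{equation}\label{eq:dirichlet}
\int_{\Delta^r[y_0,y_{r+1}]}\prod_{p=0}^r(y_{p+1}-y_p)^{-a_p}\,\dif y_1\cdots\dif y_r=\frac{\prod_p\Gamma(1-a_p)}{\Gamma(r+1-\sum_pa_p)}\,(y_{r+1}-y_0)^{r-\sum_pa_p}.
\end{equation}
The second is \emph{Young's inequality} \cite{You36}, \cite[Ch.\ 6]{FV10}. If $f$ and $g$ are $\eta$-H\"older with $\eta>1/2$, with H\"older constants $[f]_\eta$ and $[g]_\eta$, then the Riemann--Stieltjes integral of $f$ against $g$ exists and
\begin{equation}\label{eq:young}
\Big|\int_x^yf\,\dif g-f(x)\big(g(y)-g(x)\big)\Big|\le C_\eta[f]_\eta[g]_\eta(y-x)^{2\eta}.
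\end{equation}
Consequently, if $f_\ell\to f$ and $g_\ell\to g$ pointwise on $[a,b]$ with bounded H\"older constants, then $\int_a^bf_\ell\,\dif g_\ell\to\int_a^bf\,\dif g$. Indeed, by \eqref{eq:young} all these integrals are within $O(M^{1-2\eta})$ of their Riemann sums on $M$ equal intervals, uniformly in $\ell$, and for fixed $M$ the sums converge. The third is \emph{Mazur's lemma} \cite[Corollary 3.8]{Bre11}: the weak limit of a sequence in a Hilbert space is the norm limit of convex combinations of its terms. The terms may be taken from any tail of the sequence.

\section{The main result and some consequences}\label{sec:main}

Fix $0\le s\le t\le T$ and a word $\gamma_1\ldots\gamma_n$. A pair of $P\in\cP^n_m$ is \emph{consecutive} if it has the form $\{h,h+1\}$, and is an \emph{arc} otherwise. Pairs are always written in increasing order.

\begin{defn}[The kernels]\label{def:P}
Given $P\in\cP^n_m$, take variables $u_1,\dots,u_n$, set $u_0=s$, and discard $u_h$ for every consecutive pair $\{h,h+1\}\in P$. For $(u_k)_{k\in\overline P}\in\Delta^m[s,t]$ let
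\begin{equation}\label{eq:P}
P_{st}^{\gamma_1\ldots\gamma_n}\big((u_k)_{k\in\overline P}\big)=\int\prod_{\text{arcs }\{i,j\}\in P}c^{\gamma_i\gamma_j}(u_i,u_j)\prod_{\{h,h+1\}\in P}\kappa^{\gamma_h\gamma_{h+1}}(u_{h-1},u_{h+1}).
\end{equation}
The integral is with respect to Lebesgue measure in the retained variables that are not single, over the region where all the retained variables are in increasing order in $(s,t)$. We regard \eqref{eq:P} as a function on $([0,T]\times[d])^m$, which vanishes unless its time arguments lie in $\Delta^m[s,t]$ and its index arguments are $(\gamma_k)_{k\in\overline P}$.
\end{defn}

For instance, $P=\{\{1,5\},\{2,3\}\}\in\cP^5_1$ gives
\[
P_{st}(u_4)=\int_{s<u_1<u_3<u_4<u_5<t}c(u_1,u_5)\,\kappa(u_1,u_3)\,\dif u_1\,\dif u_3\,\dif u_5.
\]
When the components are identically distributed, the next result is \cite[Theorem 2.3]{CF24}.

\begin{thm}[Chaos expansion of the signature]\label{thm:main}
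Let $X$ be as in Section \ref{sec:back}, and let $m,n\ge0$, $\gamma_1,\dots,\gamma_n\in[d]$ and $0\le s\le t\le T$. For each $P\in\cP^n_m$ the integral \eqref{eq:P} converges absolutely, and $P^{\gamma_1\ldots\gamma_n}_{st}\in\cH^{\otimes m}$ in the sense of Definition \ref{def:rep}. Moreover,
\[
\proj^m\Sig(X)_{st}^{\gamma_1\ldots\gamma_n}=\sum_{P\in\cP^n_m}\delta^mP^{\gamma_1\ldots\gamma_n}_{st}.
\]
\end{thm}

The case $m=0$ reads as follows.

\begin{cor}[Expected signature]
$\bbE\Sig(X)_{st}^{\gamma_1\ldots\gamma_n}=\sum_{P\in\cP^n_0}P^{\gamma_1\ldots\gamma_n}_{st}$.
\end{cor}

\begin{expl}[Different Hurst parameters]
Let $X^\gamma$ be independent fBms with Hurst parameters $H_\gamma\in(1/4,1)$, so that $\kappa^{\gamma\gamma}(u,v)=H_\gamma(v-u)^{2H_\gamma-1}$ for $u<v$. If $\alpha_1,\dots,\alpha_k$ are distinct, only one pairing contributes to the word $\alpha_1\alpha_1\ldots\alpha_k\alpha_k$, and \eqref{eq:dirichlet} gives
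\[
\bbE\Sig(X)_{st}^{\alpha_1\alpha_1\ldots\alpha_k\alpha_k}=\frac{\prod_i\Gamma(1+2H_{\alpha_i})}{2^k\,\Gamma(1+2\sum_iH_{\alpha_i})}\,(t-s)^{2\sum_iH_{\alpha_i}}.
\]
When all the parameters equal $1/2$, this is the Brownian value $(t-s)^k/(2^kk!)$.
\end{expl}

\section{Proof of the main result}\label{sec:proof}

We omit the letters $\gamma_i$ from the notation. Each pair carries the covariance of its own component, or zero if its two letters differ, and no step requires two pairs to carry the same covariance. Recall that $1/4<H<1/2$.

We begin with the function that will dominate our integrands once the consecutive pairs have been integrated out.

\begin{prop}[Power counting]\label{prop:power}
Let $A$ be a collection of disjoint pairs in $[N]$. For $s=x_0<x_1<\dots<x_N<x_{N+1}=t$ put
\[
W_A(x)=\prod_{\substack{\{i,j\}\in A\\ j>i+1}}(x_j-x_i)^{2H-2}\prod_{\substack{\{i,j\}\in A\\ j=i+1}}(x_j-x_i)^{4H-2}.
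\]
The integral of $W_A$ over the paired variables is bounded uniformly in $s$, $t$ and the single variables.
\end{prop}

\begin{proof}
Let $\theta=(2-2H)/3$. Since $H>1/4$, we have $2\theta<1$ and $4H-2>-2\theta$. Denote the gaps by $g_p=x_{p+1}-x_p$, and call $i$ the left end and $j$ the right end of a pair $\{i,j\}\in A$. If $j>i+1$, set $i^*=i+1$ when $i+1$ is a right end, and $i^*=i$ otherwise. The gaps $g_i$, $g_{i^*}$ and $g_{j-1}$ are then at most $x_j-x_i$. Thus
\begin{align*}
(x_j-x_i)^{2H-2}&\le(g_i\,g_{i^*}\,g_{j-1})^{-\theta}&&\text{if }j>i+1,\\
(x_j-x_i)^{4H-2}&\lesssim(g_i\,g_{j-1})^{-\theta}&&\text{if }j=i+1.
\end{align*}
Multiplying these bounds gives $W_A\lesssim\prod_pg_p^{-\theta n_p}$, where $n_p$ counts the occurrences of $g_p$. This gap occurs at most once in each of three roles:
\begin{itemize}
\item as $g_i$, only if $p$ is a left end;
\item as $g_{j-1}$, only if $p+1$ is a right end;
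\item as $g_{i^*}$, only if $p$ is a right end, or $p$ is a left end and $p+1$ is not a right end.
\end{itemize}
The three conditions cannot hold together. Hence $n_p\le2$ and $\theta n_p<1$.

The single variables cut $[s,t]$ into blocks, and the integral of $\prod_pg_p^{-\theta n_p}$ factorises over these. Charge the occurrences $g_i$ and $g_{i^*}$ to $x_i$, and the occurrence $g_{j-1}$ to $x_j$. Each paired variable is charged at most twice. It is charged only with gaps of its own block, because $x_{i+1}$ is not single when $i^*=i+1$. In a block containing $r$ paired variables, the exponents $\theta n_p$ therefore add up to at most $2\theta r\le r$. By \eqref{eq:dirichlet}, the block contributes a constant times a non-negative power of its length, which is bounded.
\end{proof}

Next we turn to the interpolations. Put
\[
c_\ell(u,v)=\bbE[\dot X^\ell_u\dot X^\ell_v],\qquad V_\ell(u,v)=\tfrac12\bbE[(X^\ell_{uv})^2].
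\]

\begin{lem}[Interpolated covariances]\label{lem:approx}
We have $c_\ell\to c$ pointwise on $\Delta^2[0,T]$ and $V_\ell\to V$ pointwise on $[0,T]^2$. Moreover, for $u<v$,
\begin{equation}\label{eq:bounds}
|c_\ell(u,v)|\lesssim(v-u)^{2H-2},\qquad V_\ell(u,v)\lesssim(v-u)^{2H}.
\end{equation}
\end{lem}

\begin{proof}
Let $I\ni u$ and $J\ni v$ be cells. Then $c_\ell(u,v)$ is $\varrho^{-2}$ times the covariance of the increments of $X$ over $I$ and $J$. If the cells are equal or adjacent, then $v-u\le2\varrho$, and Cauchy--Schwarz and \eqref{eq:V} give $|c_\ell(u,v)|\lesssim\varrho^{2H-2}\lesssim(v-u)^{2H-2}$. Otherwise $c_\ell(u,v)$ is the mean of $c$ over $I\times J$, and the distance between $I$ and $J$ is at least $(v-u)/3$. The bound then follows from \eqref{eq:c}, and the convergence from the continuity of $c$.

If $u$ and $v$ lie in the closure of one cell, then $\|X^\ell_{uv}\|_{L^2}\lesssim(v-u)\varrho^{H-1}\le(v-u)^H$. In general, split $[u,v]$ at its first and last partition points and apply \eqref{eq:V} to the middle piece. Finally, $V_\ell\to V$ because $X^\ell_u\to X_u$ in $L^2$ for every $u$.
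\end{proof}

A run of $k\ge1$ consecutive pairs between the times $a\le b$ contributes, before and after the limit,
\begin{align*}
L^\ell_k(a,b)&=\int_{a<u_1<v_1<\dots<u_k<v_k<b}c_\ell(u_1,v_1)\cdots c_\ell(u_k,v_k)\,\dif u\,\dif v,\\
L_k(a,b)&=\int_{a<v_1<\dots<v_k<b}\kappa(a,v_1)\kappa(v_1,v_2)\cdots\kappa(v_{k-1},v_k)\,\dif v.
\end{align*}
We set $L_0^\ell=L_0=1$. By \eqref{eq:kappa} and \eqref{eq:dirichlet}, the integral of the absolute value of the second integrand is $\lesssim(b-a)^{2kH}$. The next lemma is the main step of the proof.

\begin{lem}[Runs of consecutive pairs]\label{lem:runs}
For $k\ge1$ and $0\le a\le b\le T$,
\[
|L^\ell_k(a,b)|\lesssim(b-a)^{2H}\qquad\text{and}\qquad\lim_{\ell\to\infty}L^\ell_k(a,b)=L_k(a,b).
\]
\end{lem}

\begin{proof}
Since $2H<1$, we have $\int_0^h\int_0^\infty(p+q)^{2H-2}\,\dif q\,\dif p=h^{2H}/(2H(1-2H))$. So \eqref{eq:bounds} gives, for $x\le y\le z$,
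\begin{equation}\label{eq:cross}
\int_x^y\!\int_y^z|c_\ell(u,v)|\,\dif v\,\dif u\lesssim\min(y-x,z-y)^{2H}.
\end{equation}
For $a\le x\le y$, expanding the square of $X^\ell_{ay}=X^\ell_{ax}+X^\ell_{xy}$ yields
\[
|V_\ell(a,y)-V_\ell(a,x)|=\Big|V_\ell(x,y)+\int_a^x\!\int_x^yc_\ell(u,v)\,\dif v\,\dif u\Big|\lesssim(y-x)^{2H}.
\]
Thus $V_\ell(a,\cdot)$ is $2H$-H\"older on $[a,T]$, uniformly in $\ell$ and $a$.

We show by induction on $k\ge0$ that the functions $L^\ell_k(\cdot,b)$ are bounded and $2H$-H\"older on $[0,b]$, uniformly in $\ell$ and $b$, and that they converge pointwise to $L_k(\cdot,b)$. This proves the lemma, because $L^\ell_k(b,b)=0$ for $k\ge1$.

The case $k=0$ is trivial. Let $k\ge1$, and write $f_\ell=L^\ell_{k-1}(\cdot,b)$ and $f=L_{k-1}(\cdot,b)$. Since $\int_a^vc_\ell(u,v)\,\dif u=\bbE[X^\ell_{av}\dot X^\ell_v]=\partial_vV_\ell(a,v)$ for almost every $v$, we have
\begin{equation}\label{eq:rec}
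L^\ell_k(a,b)=\int_{a<u<v<b}c_\ell(u,v)f_\ell(v)\,\dif u\,\dif v=\int_a^bf_\ell(v)\,\dif_vV_\ell(a,v).
\end{equation}
For $x\le y\le b$, splitting the region of integration at $y$ gives
\[
L^\ell_k(x,b)-L^\ell_k(y,b)=\int_x^yf_\ell(v)\,\dif_vV_\ell(x,v)+\int_x^y\!\int_y^bc_\ell(u,v)f_\ell(v)\,\dif v\,\dif u.
\]
The first term is $\lesssim(y-x)^{2H}$ by Young's inequality \eqref{eq:young} with $\eta=2H>1/2$, and so is the second by \eqref{eq:cross}. This proves the H\"older bound, and taking $y=b$ proves boundedness. Finally, $f_\ell\to f$ and $V_\ell(a,\cdot)\to V(a,\cdot)$ pointwise with bounded H\"older constants. We may therefore pass to the limit in \eqref{eq:rec}:
\[
L^\ell_k(a,b)\longrightarrow\int_a^bf(v)\,\dif_vV(a,v)=\int_a^b\kappa(a,v)L_{k-1}(v,b)\,\dif v=L_k(a,b).
\]
The first equality holds because $V(a,\cdot)$ is absolutely continuous with derivative $\kappa(a,\cdot)$.
\end{proof}

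For $P\in\cP^n_m$, define a function of the single variables by
\[
F^\ell_P\big((u_k)_{k\in\overline P}\big)=\int\one_{\Delta^n[s,t]}(u)\prod_{\{i,j\}\in P}c_\ell(u_i,u_j)\,\dif u_i\,\dif u_j.
\]
It vanishes outside $\Delta^m[s,t]$, and it is a number when $m=0$.

\begin{prop}[Bounded convergence]\label{prop:conv}
The integral $P_{st}$ converges absolutely, $|F^\ell_P|\lesssim1$, and $F^\ell_P\to P_{st}$ pointwise on $[0,T]^m$.
\end{prop}

\begin{proof}
Fix the single variables in $\Delta^m[s,t]$. Remove the consecutive pairs from $[n]$ and renumber the remaining positions as $1,\dots,N$. Call their variables $x_1<\dots<x_N$, and put $x_0=s$ and $x_{N+1}=t$. The arcs of $P$ become a collection $A$ of disjoint pairs in $[N]$. Let $k_p\ge0$ be the number of pairs removed between $x_p$ and $x_{p+1}$. Integrating over the removed pairs first, we obtain
\begin{equation}\label{eq:nested}
F^\ell_P=\int\prod_{\{i,j\}\in A}c_\ell(x_i,x_j)\prod_{p=0}^NL^\ell_{k_p}(x_p,x_{p+1}),
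\end{equation}
where the integral is over the paired variables $x_i$, subject to their ordering.

If $\{i,i+1\}\in A$ then $k_i\ge1$, since this pair was not consecutive in $P$. The factor $L^\ell_{k_i}$ then improves the singularity $(x_{i+1}-x_i)^{2H-2}$ to $(x_{i+1}-x_i)^{4H-2}$. By Lemmas \ref{lem:approx} and \ref{lem:runs}, the integrand of \eqref{eq:nested} is therefore $\lesssim W_A(x)$ in absolute value, and it converges pointwise. Proposition \ref{prop:power} and dominated convergence now show that $|F^\ell_P|\lesssim1$ and
\[
F^\ell_P\longrightarrow\int\prod_{\{i,j\}\in A}c(x_i,x_j)\prod_{p=0}^NL_{k_p}(x_p,x_{p+1}).
\]
The same bound by $W_A$ holds if $c$ and $\kappa$ are replaced by their absolute values, by \eqref{eq:c} and the estimate preceding Lemma \ref{lem:runs}. So \eqref{eq:P} converges absolutely, and by Fubini's theorem it equals this limit.
\end{proof}

It remains to pass from functions to elements of $\cH^{\otimes m}$.

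\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e^\gamma_u=\varrho^{-1}\one^\gamma_{I}$, where $I$ is the cell containing $u$. Then $\dot X^{\ell,\gamma}_u=X(e^\gamma_u)$, and the inner products of the $e^\gamma_u$ are given by $c_\ell$. Integrating \eqref{eq:wick} over the simplex gives
\begin{equation}\label{eq:discrete}
\proj^m\Sig(X^\ell)^{\gamma_1\ldots\gamma_n}_{st}=\sum_{P\in\cP^n_m}\delta^mP^\ell,\qquad P^\ell=\int_{\Delta^n[s,t]}\prod_{\{i,j\}\in P}c_\ell(u_i,u_j)\bigotimes_{k\in\overline P}e^{\gamma_k}_{u_k}\,\dif u.
\end{equation}
The integrand takes finitely many values, so $P^\ell\in\cE^{\otimes m}$. For $m=0$ we have $P^\ell=F^\ell_P$, and Proposition \ref{prop:conv} finishes the proof. Let $m\ge1$.

As a function of its time arguments, $P^\ell$ equals $\Pi_\ell F^\ell_P$, where $\Pi_\ell$ averages over each product of $m$ cells. The operator $\Pi_\ell$ is a contraction of $L^\infty$ and of $L^1$. Also $\Pi_\ell f\to f$ in $L^1$ for all $f\in L^1$, by density of the continuous functions. By Proposition \ref{prop:conv}, the functions $P^\ell$ are thus uniformly bounded, and
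\[
\|P^\ell-P_{st}\|_{L^1}\le\|F^\ell_P-P_{st}\|_{L^1}+\|\Pi_\ell P_{st}-P_{st}\|_{L^1}\longrightarrow0.
\]

The sequence $P^\ell$ is bounded in $\cH^{\otimes m}$ as well. Indeed,
\[
\|P^\ell\|^2_{\cH^{\otimes m}}=\int_{\Delta^n[s,t]\times\Delta^n[s,t]}\prod_{\{i,j\}\in P}c_\ell(u_i,u_j)c_\ell(u'_i,u'_j)\prod_{k\in\overline P}c_\ell(u_k,u'_k)\,\dif u\,\dif u'.
\]
Split the domain according to the relative order of the $2n$ variables. Since $c_\ell$ is symmetric, each of the $\binom{2n}{n}$ resulting integrals is $F^\ell_Q$ for some $Q\in\cP^{2n}_0$ and some word of length $2n$. It is therefore bounded by Proposition \ref{prop:conv}.

We may now choose a subsequence along which, for every $P\in\cP^n_m$, the $P^\ell$ converge almost everywhere to $P_{st}$ and weakly in $\cH^{\otimes m}$ to some $\phi_P$. By Mazur's lemma, convex combinations taken from later and later tails of this subsequence converge to $\phi_P$ in norm. These combinations belong to $\cE^{\otimes m}$, are uniformly bounded, and still converge to $P_{st}$ almost everywhere. Hence $P_{st}$ represents $\phi_P$.

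Finally, let $\ell\to\infty$ along the subsequence in \eqref{eq:discrete}. The left side converges to $\proj^m\Sig(X)^{\gamma_1\ldots\gamma_n}_{st}$ by the definition of the signature. Since $\delta^m$ is bounded and linear, the right side converges weakly to $\sum_P\delta^m\phi_P=\sum_P\delta^mP_{st}$.
\end{proof}

\section*{Conclusions and further directions}

The condition $H>1/4$ enters the proof in two places: it makes the gaps integrable in Proposition \ref{prop:power}, and it makes \eqref{eq:rec} a Young integral. The existence of the signature is used only in the last paragraph. Without that assumption, the argument applied to an arbitrary subsequence still shows that $\Sig(X^\ell)_{st}$ converges weakly in $L^2$ to the chaos expansion of Theorem \ref{thm:main}.

Two questions are left open. We have not sought rates, and it would be interesting to know whether a quantitative form of Lemma \ref{lem:runs} gives those of \cite{Hub26} for each pairing separately. One may also ask about dependent components. The integral of $c_\ell^{\alpha\beta}$ over a triangle then includes an expected L\'evy area, which would have to be added to $V_\ell$ in \eqref{eq:rec} and controlled by a further hypothesis.

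\end{document}
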